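\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\tv}{\pitchfork}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Formality of semimodular arrangements]
{Formality of the complements of subspace arrangements
with semimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feichtner and Yuzvinsky proved that a complex subspace arrangement has a formal
complement if its intersection lattice is geometric, that is, upper semimodular.
We give a formality criterion which contains their theorem and also covers all
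lower semimodular lattices, all Gorenstein$^*$ lattices, and coordinate
arrangements with Cohen--Macaulay lattices. The common generalization to all
Cohen--Macaulay lattices is false: we give a non-formal arrangement whose
lattice is supersolvable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Aa$ be a finite arrangement of linear subspaces of a complex vector space
$V$, with complement $\MM(\Aa)$ and intersection lattice $\LL$. We ask which
properties of $\LL$ force $\MM(\Aa)$ to be formal over $\Q$. For hyperplanes,
formality goes back to Brieskorn \cite{Br73}. Feichtner and Yuzvinsky \cite{FY}
proved it whenever $\LL$ is geometric, and Zakharov \cite{Za22} extended this to
affine arrangements with locally geometric intersection posets. Related results
follow from purity \cite{Du16,CH20}, and Miller and Wakefield \cite{MW11} treated
one family of non-geometric lattices. Some hypothesis is needed, since Massey
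products occur for coordinate and hypergraphic arrangements
\cite{Ba03,DS07,MW09}.

\begin{thm}\label{main}
The space $\MM(\Aa)$ is formal in each of the following cases.
\begin{itemize}
\item[(a)] $\LL$ is upper or lower semimodular.
\item[(b)] $\LL$ is Gorenstein$^*$, for instance the face lattice of a polytope.
\item[(c)] $\LL$ is Cohen--Macaulay, and either $\Aa$ is a coordinate arrangement
or the codimension of an element of $\LL$ depends only on its rank.
\item[(d)] The interval $[\hat0,T]$ is geometric for every $T\neq\hat1$.
\end{itemize}
\end{thm}

The upper semimodular case is the theorem of \cite{FY}. All cases follow from one
criterion, Theorem~\ref{crit}, which also allows them to be mixed. The lower
semimodular case is the substantial one. It includes, for example, the
moment-angle complexes of all matroids: here the lattice consists of the unions
of circuits, and it is opposite to the lattice of flats of the dual matroid.

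The lattices in (a)--(c) are all Cohen--Macaulay, and one would like this to
suffice. It does not.

\begin{thm}\label{counter}
There is an arrangement of seven subspaces of codimension two in $\C^6$ whose
lattice is supersolvable of rank four, hence shellable and Cohen--Macaulay, and
whose complement has a nonzero triple Massey product with no indeterminacy.
\end{thm}

By Theorem~\ref{main}(d), no example has rank less than four.

Like \cite{FY}, we work in Yuzvinsky's combinatorial models, but we use flags
instead of sets of atoms. For a geometric lattice, the top-dimensional cycles
form a subalgebra of the flag model. In general, a product of two such cycles can
be a nonzero boundary. We then pass to a suitable subalgebra and project it
multiplicatively onto its cohomology.

Section~\ref{prelim} recalls the model. Section~\ref{lower} constructs the
projections for lower semimodular lattices. The criterion and Theorem~\ref{main}
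are proved in Section~\ref{formal}, and Theorem~\ref{counter} in
Section~\ref{example}. We close with what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Lattices}
We order $\LL$ by reverse inclusion. Thus $\hat0=V$, joins are intersections, and
every element is a join of atoms. Homology has rational coefficients.

A graded lattice is \emph{upper} (\emph{lower}) \emph{semimodular} if
$\rk(X\vee Y)+\rk(X\wedge Y)$ is always at most (at least) $\rk X+\rk Y$. It is
\emph{Cohen--Macaulay} if the reduced homology of every open interval $(X,Y)$ is
concentrated in dimension $\rk Y-\rk X-2$, and \emph{Gorenstein$^*$} if this
homology is moreover always one-dimensional. Semimodular lattices of either kind
and supersolvable lattices are shellable, hence Cohen--Macaulay \cite{Bj80}. We
call $T\in\LL$ \emph{geometric} if $[\hat0,T]$ is upper semimodular.

Write $T=A\tv B$ if $T=A\vee B$ and $\cd T=\cd A+\cd B$, where $\cd$ is complex
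codimension. Equivalently, $T^\perp=A^\perp\oplus B^\perp$. The join then embeds
$[\hat0,A]\times[\hat0,B]$ in $[\hat0,T]$. If $[\hat0,T]$ is graded, it follows
that
\begin{equation}\label{super}
\rk T\ \geq\ \rk A+\rk B .
\end{equation}
We call the pair $A,B$ \emph{tight} if equality holds. This is automatic if $T$
is geometric.

\subsection{The flag model}
A differential graded algebra is \emph{formal} if a zigzag of quasi-isomorphisms
connects it to its cohomology. All our algebras are graded commutative.

For $T\in\LL$, let $\Phi(T)$ be the $\Q$-vector space whose basis consists of the
flags $[X_1,\dots,X_l]$ with $\hat0<X_1<\dots<X_l=T$. Put $\Phi(\hat0)=\Q$. Such a
flag has \emph{length} $l$ and degree $2\cd T-l$, and
\[
d[X_1,\dots,X_l]=\sum_{i=1}^{l-1}(-1)^i[X_1,\dots,\widehat{X_i},\dots,X_l].
\]
The product of flags in $\Phi(A)$ and $\Phi(B)$ is zero unless $A\vee B=A\tv B$.
In that case it is their shuffle product: the signed sum, over all shuffles of
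the two flags, of the flags of successive joins.

\begin{thm}[{\cite[Cor.~4.7 and 5.3]{Yu02}, building on \cite{DP95,Mo78}}]
The differential graded algebra $\Phi=\bigoplus_{T\in\LL}\Phi(T)$ is a rational
model of $\MM(\Aa)$.
\end{thm}

This algebra is called $\mathrm{CM}_\Aa$ in \cite{FY}. Let $H(T)$ be the
cohomology of $\Phi(T)$; it is the reduced homology of $(\hat0,T)$, up to a shift.
If $[\hat0,T]$ is graded, let $C(T)\subseteq\Phi(T)$ be the span of the maximal
flags. If $[\hat0,T]$ is Cohen--Macaulay, then $H(T)$ is the space of cycles in
$C(T)$.

\subsection{Irreducible factors}\label{factors}
Following \cite{DP95}, we call $T=T_1\tv\dots\tv T_k$ a \emph{factorization} if
each atom below $T$ lies below some $T_i$. Then $[\hat0,T]=\prod[\hat0,T_i]$, and
multiplication $\bigotimes\Phi(T_i)\to\Phi(T)$ is an injective quasi-isomorphism
by the Eilenberg--Zilber theorem.

Two factorizations have a common refinement, given by the meets of their factors.
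So every $T\neq\hat0$ has a unique finest factorization, whose factors are called
\emph{irreducible}. If $[\hat0,T]$ is graded and the $T_i$ are its irreducible
factors, we put
\[
C^\circ(T)=C(T_1)\cdots C(T_k)\subseteq C(T).
\]

Suppose that $T=A\tv B$ has irreducible factors $T_i$, and put $A_i=A\wedge T_i$
and $B_i=B\wedge T_i$. Then the $A_i$ form a factorization of $A$, the $B_i$ form
one of $B$, and $T_i=A_i\tv B_i$. Some of these elements may be $\hat0$.

\section{Multiplicative projections for lower semimodular lattices}\label{lower}

This section proves the following statement.

\begin{prop}\label{proj}
For the elements $T\in\LL$ with $[\hat0,T]$ lower semimodular, there are
projections $r_T\colon C(T)\to H(T)$ such that
\[
r_T(xy)=r_A(x)\,r_B(y)
\]
whenever $T=A\tv B$ is tight, $x\in C^\circ(A)$ and $y\in C^\circ(B)$.
\end{prop}

The projections will come from a carefully chosen linear order on the coatoms. An
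analogue of Fitting's lemma locates the obstruction to choosing such an order.
The obstruction turns out to be confined to summands of a very restricted form,
which we handle separately.

\subsection{Configurations}
It is convenient to turn the intervals upside down. A \emph{configuration} is a
finite-dimensional complex vector space $U$ with a finite family of subspaces,
called \emph{flats}, which contains $0$ and $U$, is closed under intersection, and
is an upper semimodular lattice under inclusion. We write $\rho$ for its rank
function and $\vee$ for its join, which may be larger than the sum.

The flats of rank one are the \emph{points}; they may have any dimension. A flat
is \emph{spanned} if it is a join of points. Every flat $Y$ is itself a
configuration, and so is $U/Y$.

A \emph{decomposition} of $U$ is a direct sum $U=F\oplus G$ of flats with
$\rho F+\rho G=\rho U$. (The inequality $\geq$ holds for any two complementary
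flats.) We call $F$ a \emph{summand} and write $\pi_F$ for the projection onto $F$
along $G$. A point contained in neither $F$ nor $G$ is \emph{mixed}; it meets both
trivially.

\begin{lem}\label{dec}
Let $U=F\oplus G$ be a decomposition.
\begin{itemize}
\item[(a)] If $X\subseteq F$ and $Y\subseteq G$ are flats, then $X\oplus Y$ is a
flat of rank $\rho X+\rho Y$. In particular, a summand of a summand is a summand.
\item[(b)] $\pi_F$ induces an isomorphism of configurations $U/G\cong F$. If $U$
is spanned, so are $F$ and $G$.
\item[(c)] Every mixed point lies in $f\oplus g$ for unique points $f\subseteq F$
and $g\subseteq G$.
\item[(d)] If there are no mixed points, every spanned flat $Y$ equals
$(Y\cap F)\oplus(Y\cap G)$. If also $U$ is spanned and $U=F'\oplus G'$ is another
decomposition, then each of $F,G,F',G'$ is decomposed by its intersections with
the two summands of the other decomposition.
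\end{itemize}
\end{lem}

\begin{proof}
A flat $Y\supseteq G$ equals $(Y\cap F)\oplus G$. So $Y\mapsto Y\cap F$ is a
strictly increasing map between the intervals $[G,U]$ and $[0,F]$. These have the
same length, hence $\rho(Y\cap F)=\rho Y-\rho G$.

Take $Y=X\vee G$ with $X\subseteq F$. Semimodularity gives
$\rho(Y\cap F)\leq\rho X$, so $Y\cap F=X$ and $X\oplus G$ is a flat. This proves
the isomorphism in (b). Joining with $G$ preserves joins and sends points to
points or to zero in $U/G$, which gives the rest of (b).

For (a), write $X\oplus Y=(X\oplus G)\cap(F\oplus Y)$. This flat lies on a chain of
such flats of length $\rho U$, which determines its rank. For (c), we have
$p\vee G=f\oplus G$ and $p\vee F=F\oplus g$.

The first claim of (d) follows from (a). Applied to $F'$ and $G'$, it writes $U$ as
the direct sum of the four intersections, whose ranks add up to $\rho U$. The
second claim follows.
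\end{proof}

Let $C(U)$ be the span of the maximal flags of flats, and let $H(U)\subseteq C(U)$
be the space of cycles for the boundary $\partial$ that omits inner flats. A
decomposition gives a shuffle product $C(F)\otimes C(G)\to C(U)$.

If $U$ is not spanned, then $H(U)=0$: replacing each proper flat by the join of
its points retracts the proper part of the lattice onto a cone. Consequently a
cycle in $H(U)$ involves only spanned flats. Indeed, fixing the part of a flag
above $Y$ leaves a cycle in $H(Y)$.

If $[\hat0,T]$ is lower semimodular, then $U_T=V/T$ is a configuration with flats
$X/T$ for $X\leq T$, and $C(U_T)=C(T)$. Tight pairs $T=A\tv B$ correspond to
decompositions $U_T=B/T\oplus A/T$, where $B/T\cong U_A$ and $A/T\cong U_B$. The
two shuffle products agree up to a sign depending only on the ranks.
Factorizations correspond to decompositions $F\oplus G$ for which \emph{every}
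flat $Y$ equals $(Y\cap F)\oplus(Y\cap G)$.

It therefore suffices to construct projections $r_U$, compatible with
isomorphisms, for the configurations isomorphic to some $U_T$. If $U$ is not
spanned we put $r_U=0$, and the required identity holds because $H(U)=0$.

\subsection{Morphisms}
A \emph{morphism} of configurations is a linear map $\varphi$ with two properties.
First, preimages of flats are flats. Second, if $\varphi_*Y$ denotes the smallest
flat containing $\varphi(Y)$, then $\varphi_*$ sends each cover relation to a cover
relation or an equality.

Morphisms can be composed, they do not increase rank, and on each point they are
zero or injective. Inclusions of flats are morphisms. So are the projections
$\pi_F$, by Lemma~\ref{dec}(b) and semimodularity.

\begin{lem}\label{fitting}
If $\varphi$ is an endomorphism of a configuration $U$, then
$U=\ker\varphi^k\oplus\im\varphi^k$ is a decomposition for large $k$.
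\end{lem}

\begin{proof}
The sum is direct by linear algebra, and $K=\ker\varphi^k$ is a flat. Let
$I=\varphi^k_*U$. The image of a maximal chain from $K$ to $U$ shows that
$\rho I\leq\rho U-\rho K$. Since $K\vee I=U$, semimodularity forces $K\cap I=0$
and equality of ranks. Thus $I=\im\varphi^k$.
\end{proof}

\subsection{Triples and blocks}
A \emph{triple} in a flat $S$ consists of three nonzero flats $X_1,X_2,X_3$, any
two of which form a decomposition of $S$. They are isomorphic by
Lemma~\ref{dec}(b). Let $\theta\colon X_1\to X_2$ be the projection along $X_3$.
For a nonzero flat $X\subseteq X_1$, the flats
\[
X,\qquad \theta X,\qquad X_3\cap(X\oplus\theta X)
\]
form a triple in $X\oplus\theta X$. In particular, each point of $X_1$ belongs to
a triple of points. If $X$ is a summand of $X_1$, then $X\oplus\theta X$ is a
summand of $S$.

A \emph{block} of $U$ is a summand carrying a triple with indecomposable members.
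By the last remark, every summand carrying a triple contains a block.

The next lemma is von Staudt's construction of sums. It uses that our vector
spaces have characteristic zero.

\begin{lem}\label{staudt}
Let $a,b,c$ be a triple of points in a flat $\ell$. If $u\notin\ell$ and
$0\neq\alpha\in a$, then $u$ and $u+\alpha$ cannot both lie in points.
\end{lem}

\begin{proof}
Call a vector \emph{special} if it lies in a point and not in $\ell$. Let $v,v'$
be special, lying in points $q,q'$, and let $e,e'$ be two of $a,b,c$. We claim
that any $w\in(v+e)\cap(v'+e')$ is special. The flats $q\vee e$ and $q'\vee e'$
have rank two. They are distinct, since otherwise both would equal $\ell$. Their
intersection contains $w\notin\ell$, so it is a point.

Choose $\beta\in b$ with $\alpha+\beta\in c$. If $u$ and $u+\alpha$ are special,
the claim shows in turn that
\[
u+\alpha+\beta,\qquad u+2\alpha+\beta,\qquad u+2\alpha
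\]
are special. By induction, so is $u+k\alpha$ for every $k\geq0$. Two of these
vectors lie in the same point. That point contains $\alpha$, so it is
$a\subseteq\ell$, a contradiction.
\end{proof}

\begin{lem}\label{split}
Let $U=S\oplus Z$ be a decomposition, and let $X_1,X_2,X_3$ be a triple in $S$.
Then every flat $Y\subseteq X_1\oplus Z$ equals $(Y\cap X_1)\oplus(Y\cap Z)$, and
$S\oplus Z$ has no mixed points.
\end{lem}

\begin{proof}
Put $X_0=Y\cap X_1$ and $Z_0=Y\cap Z$, and suppose that $Y\neq X_0\oplus Z_0$.
Shrinking $Y$, we may assume that it covers $X_0\oplus Z_0$.

Pass to the quotient of $U$ by the flat $W=X_0\oplus\theta X_0\oplus Z_0$, and
denote images by bars. By Lemma~\ref{dec}(a), each $X_i+W$ is a flat; for instance
$X_3+W=X_3\oplus X_0\oplus Z_0$. The $\bar X_i$ have rank $\rho X_1-\rho X_0$ and
form a triple in $\bar S$, and $\bar S\oplus\bar Z$ is a decomposition. The flat
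$Y\oplus\theta X_0$ becomes a mixed point of $\bar X_1\oplus\bar Z$.

This point contains a vector $u+\alpha$, where $u\neq0$ lies in a point of
$\bar Z$ and $\alpha\neq0$ lies in a point $a$ of $\bar X_1$. Since $a$ belongs to
a triple of points inside $\bar S$, this contradicts Lemma~\ref{staudt}.

Now let $p\subseteq s\oplus z$ be a mixed point of $S\oplus Z$. By symmetry we may
assume $s\cap X_2=0$. Projecting along $X_2$ then produces a mixed point of
$X_1\oplus Z$, which we have just excluded.
\end{proof}

Call the proper nonzero summands of a block its \emph{halves}.

\begin{lem}\label{halves}
In a spanned block $S$, every half is indecomposable and belongs to a triple in
$S$. Any two distinct halves form a decomposition of $S$.
\end{lem}

\begin{proof}
Let $X_1,X_2,X_3$ be a triple in $S$ with indecomposable members, and let
$S=F\oplus G$ be a decomposition. We first show that
\begin{equation}\label{allornothing}
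X_1\cap F\in\{0,X_1\}.
\end{equation}
Let $f$ be a point of $X_1$ and $\ell=f\oplus\theta f$. Then
$\pi_G(f)\subseteq\ell$. This is clear unless $f$ is mixed. If it is mixed and
$0\neq\alpha\in f$, then $u=\pi_G\alpha$ and $u-\alpha$ both lie in points, so
$u\in\ell$ by Lemma~\ref{staudt}.

Let $\varphi_2,\varphi_3$ be the endomorphisms of $X_1$ given by $\pi_G$ followed
by the projection onto $X_1$ along $X_2$ and along $X_3$, respectively. They map
every point into itself. By Lemma~\ref{fitting}, each is bijective or nilpotent. A
nilpotent one kills every point, so it is zero, because its kernel is a flat and
$X_1$ is spanned. As $X_1\cap F=\ker\varphi_2\cap\ker\varphi_3$, this proves
\eqref{allornothing}.

Suppose that $F,G\neq0$. Each contains at most one $X_i$, so by
\eqref{allornothing} some $X=X_i$ meets both trivially. Counting dimensions gives
$S=X\oplus F=X\oplus G$. Both $\rho X+\rho F$ and $\rho X+\rho G$ are at least
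$\rho S$, and their sum is $2\rho S$. Hence $F,G,X$ is a triple, and $F\cong X$ is
indecomposable.

All halves thus have half the dimension and half the rank of $S$. Applying
\eqref{allornothing} to the triple $F,G,X$ shows that any other half meets $F$
trivially.
\end{proof}

\begin{lem}\label{blocks}
Let $U$ be spanned, with blocks $S_1,\dots,S_k$. There is a unique decomposition
$U=S_1\oplus\dots\oplus S_k\oplus Z$. Every point lies in one of these summands,
and $Z$ has no blocks. Any decomposition of $U$ induces, by intersection,
decompositions of the $S_i$ and of $Z$.
\end{lem}

\begin{proof}
Choose a complementary summand $U_1$ to $S_1$. By Lemmas~\ref{split} and
\ref{dec}(d), any block $S$ is decomposed by $S\cap S_1$ and $S\cap U_1$, without
mixed points. Every nontrivial decomposition of a block has mixed points, by
Lemma~\ref{halves}. So $S$ is a summand of $S_1$ or of $U_1$. In the first case
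$S=S_1$, since halves are indecomposable.

Now use induction on $U_1$. The flat $Z$ is the join of the points outside the
blocks, so it is unique. The last assertion follows from Lemma~\ref{dec}(d).
\end{proof}

\subsection{Configurations without blocks}
Consider pairs $(U,p)$, where $U$ is isomorphic to some $U_T$ and $p$ is a point
of $U$. Write $(U',p')\preceq(U,p)$ if some morphism $\varphi\colon U\to U'$ has
$\varphi_*p=p'$. This is a preorder with finitely many equivalence classes. Fix an
integer-valued function $\kappa$ that is constant on these classes and strictly
increasing on the resulting poset.

If $F$ is a summand of $U$ containing $p$, then inclusion and projection show that
$\kappa(F,p)=\kappa(U,p)$. We therefore write simply $\kappa(p)$.

\begin{lem}\label{ties}
Suppose that $U$ has no blocks. If $p\subseteq f\oplus g$ is a mixed point of a
decomposition $U=F\oplus G$, then $\kappa(p)>\min(\kappa(f),\kappa(g))$.
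\end{lem}

\begin{proof}
The two projections give $\kappa(p)\geq\kappa(f)$ and $\kappa(p)\geq\kappa(g)$.
Suppose both are equalities. Then $U$ has endomorphisms $\varphi,\psi$ with
$\varphi_*f=p=\psi_*g$.

Let $X$ be a minimal summand of $U$ containing $p$, and let $\pi_X$ be a projection
onto it. The endomorphism $\gamma=\pi_X\varphi\pi_F$ of $X$ maps $p$ onto itself.
By Lemma~\ref{fitting} and minimality, $\gamma$ is bijective. So $\pi_F$ is
injective on $X$, and $F_1=\pi_F(X)$ is the image of every positive power of the
endomorphism $\pi_F\pi_X\varphi$ of $F$. By Lemma~\ref{fitting}, $F_1$ is a summand
of $F$. The morphisms $\pi_F\colon X\to F_1$ and $\pi_X\varphi\colon F_1\to X$ are
surjective, so $\rho F_1=\rho X$.

The same holds for $G_1=\pi_G(X)$. Hence $F_1,G_1,X$ is a triple in the summand
$F_1\oplus G_1$, and $U$ has a block, a contradiction.
\end{proof}

Let $U$ be spanned, and let $<$ be a linear order on its points. A maximal flag
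$0=Y_0\subset\dots\subset Y_n=U$ is \emph{falling} if, for each $i\geq1$, the least
point of $Y_i$ is not contained in $Y_{i-1}$.

The spanned flats form a geometric lattice of rank $n$ with the same cycles
$H(U)$. The falling flags are exactly its decreasing chains for the labelling by
least new atoms \cite{Bj80}. Therefore a cycle in $H(U)$ is determined by its
coefficients on the falling flags, and these coefficients are arbitrary
\cite[Thm.~5.9]{BW96}. So there is a projection $r_<\colon C(U)\to H(U)$ whose
kernel is spanned by the flags that are not falling.

If $U$ has no blocks, define $r_U$ to be the average of $r_<$ over all linear
orders along which $\kappa$ is weakly increasing.

\begin{lem}\label{plain}
If $U=F\oplus G$ is spanned and has no blocks, then $r_U(xy)=r_F(x)r_G(y)$ for all
$x\in C(F)$ and $y\in C(G)$.
\end{lem}

\begin{proof}
Fix one of the orders. Let $X\subseteq F$ and $Y\subseteq G$ be flats. If a mixed
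point $p\subseteq f\oplus g$ lies in $X\oplus Y$, then so do $f$ and $g$. By
Lemma~\ref{ties}, the least point of $X\oplus Y$ therefore lies in $X$ or in $Y$.

Suppose that a shuffle of two flags is falling, and consider one of its steps
$X_{i-1}\oplus Y_j\subset X_i\oplus Y_j$. The least point of the larger flat is not
in $Y_j$. So it is the least point of $X_i$, and it is not in $X_{i-1}$. Hence the
first flag is falling, and likewise the second.

It follows that $xy\in\ker r_<$ if $x$ or $y$ lies in the kernel for the induced
order. Since products of cycles are cycles, $r_<(xy)=r_<(x)r_<(y)$. For a uniformly
random order, the induced orders on the points of $F$ and of $G$ are independent
and uniform among those compatible with $\kappa$. Averaging gives the claim.
\end{proof}

\subsection{The general case}
Halves are indecomposable, so they have no blocks, and their projections have
already been defined.

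\begin{lem}\label{onblock}
A spanned block $S$ has a projection $r_S\colon C(S)\to H(S)$, compatible with
isomorphisms, such that $r_S(xy)=r_F(x)r_G(y)$ for all distinct halves $F,G$ and
all $x\in C(F)$, $y\in C(G)$.
\end{lem}

\begin{proof}
We show that this formula and the identity of $H(S)$ give a well-defined map on
$H(S)+\sum C(F)C(G)$. We then extend it by zero on the orthogonal complement,
taking the flags to be orthonormal.

Take one tensor $t_{FG}\in C(F)\otimes C(G)$ for each unordered pair of distinct
halves, and suppose that the sum of their products is a cycle. It suffices to show
that each $t_{FG}$ lies in $H(F)\otimes H(G)$. If halves have rank one, this is
automatic. Otherwise let $n=\rho F\geq2$, and consider a flag
\[
0\subset F_1\subset F_1\oplus G_1\subset\dots\subset F_1\oplus G
\subset F_2\oplus G\subset\dots\subset S,
\]
where $F_\bullet$ is a maximal flag of $F$ and $G_\bullet$ is a flag of $G$ of
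length $n-1$. Its coefficient in the boundary of the product of $t_{FG}$ is, up to
sign, the coefficient of $F_\bullet\otimes G_\bullet$ in $(1\otimes\partial)t_{FG}$.

This flag cannot occur in a shuffle for another pair of halves. Such a pair would
contain $F$, the only half containing the point $F_1$. If $G'$ is its other member,
then $F_1\oplus G=F_1\oplus Y$ for a flat $Y\subseteq G'$, and $Y=G'$ by rank. Thus
$S=G\oplus G'\subseteq F_1\oplus G$, which is impossible for $n\geq2$.

Hence $(1\otimes\partial)t_{FG}=0$. By symmetry, $(\partial\otimes1)t_{FG}=0$.
\end{proof}

Now let $U=S_1\oplus\dots\oplus S_k\oplus Z$ be as in Lemma~\ref{blocks}, and put
\[
P=C(S_1)\cdots C(S_k)\,C(Z)\subseteq C(U).
\]
Given an ordering $\omega$ of the blocks, call a maximal flag \emph{sorted} if it
passes through $S_{\omega(1)}\oplus\dots\oplus S_{\omega(i)}$ for $i=1,\dots,k$. By
Lemma~\ref{dec}(b), sorted flags correspond to tuples of maximal flags of
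$S_1,\dots,S_k,Z$. The product of such a tuple contains the corresponding sorted
flag, with coefficient $\pm1$, and no other sorted flag.

So $P$ is the tensor product of its factors. Moreover, for $x\in C(U)$ there is a
unique $\Pi_\omega x\in P$ with the same coefficients as $x$ on the sorted flags.
This is the Alexander--Whitney projection.

Cycles involve only spanned flats, and these are direct sums of flats in the
$S_i$ and $Z$. By the K\"unneth formula, $H(U)=H(S_1)\cdots H(S_k)H(Z)\subseteq P$.
We obtain a projection onto $H(U)$ by setting
\[
r_U=\frac1{k!}\sum_\omega
(r_{S_1}\otimes\dots\otimes r_{S_k}\otimes r_Z)\circ\Pi_\omega .
\]
It is compatible with isomorphisms and extends the two earlier definitions.

\begin{proof}[Proof of Proposition~\ref{proj}]
Let $U=F\oplus G$ be a decomposition of a spanned configuration.

\smallskip\noindent
{\bf (1)} \emph{If every block lies in $F$ or in $G$, then
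$r_U(xy)=r_F(x)r_G(y)$ for all $x\in C(F)$ and $y\in C(G)$.}
The blocks of $U$ are those of $F$ together with those of $G$. The remaining
summands in Lemma~\ref{blocks} satisfy $Z=Z_F\oplus Z_G$.

A shuffle of two flags is sorted only if both flags are sorted for the induced
orderings $\omega'$ and $\omega''$. Hence
\[
\Pi_\omega(xy)=\Pi_\omega(\Pi_{\omega'}x\cdot\Pi_{\omega''}y)
=\Pi_{\omega'}x\cdot\Pi_{\omega''}y ,
\]
because the last product lies in $P$. Apply Lemma~\ref{plain} to
$Z=Z_F\oplus Z_G$ and average over $\omega$. Since $\omega'$ and $\omega''$ are
independent and uniform, the claim follows.

\smallskip\noindent
{\bf (2)} \emph{The general case.}
Let $S_1,\dots,S_j$ be the blocks lying in neither $F$ nor $G$, and let $U'$ be the
sum of the other blocks and $Z$. By Lemma~\ref{blocks}, $F_i=F\cap S_i$ and
$G_i=G\cap S_i$ are halves of $S_i$ for $i\leq j$, and
\[
F=F_1\oplus\dots\oplus F_j\oplus F',\qquad
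G=G_1\oplus\dots\oplus G_j\oplus G',\qquad U'=F'\oplus G'.
\]
Each half belongs to a triple. So Lemma~\ref{split} shows that the displayed
decompositions of $F$ and $G$ are factorizations.

As $x$ and $y$ lie in $C^\circ$, we may assume that $x=x_1\cdots x_jx'$ and
$y=y_1\cdots y_jy'$, with factors in the corresponding summands. Step (1) applies,
one summand at a time, to the three displayed decompositions and to
$U=S_1\oplus\dots\oplus S_j\oplus U'$. With Lemma~\ref{onblock}, it gives
\begin{align*}
r(xy)&=\pm\, r(x_1y_1)\cdots r(x_jy_j)\,r(x'y')\\
&=\pm\, r(x_1)r(y_1)\cdots r(x_j)r(y_j)\,r(x')r(y')=r(x)r(y),
\end{align*}
where $\pm$ is the Koszul sign of the rearrangement.
\end{proof}

\section{Formality of the flag model}\label{formal}

For $T\in\LL$, define the subcomplex
\[
R(T)=\sum\Phi(A)\,\Phi(B)\ \subseteq\ \Phi(T),
\]
where the sum runs over all $T=A\tv B$ with $A,B\neq\hat0$ and with $A,B$ not both
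geometric. For a geometric lattice, every $R(T)$ is zero.

\begin{thm}\label{crit}
Suppose that every irreducible $T\in\LL$ satisfies one of the following.
\begin{itemize}
\item[(i)] The interval $[\hat0,T]$ is lower semimodular.
\item[(ii)] The inclusion $R(T)\to\Phi(T)$ induces zero in cohomology.
\end{itemize}
Then $\Phi$ is formal, and hence so is $\MM(\Aa)$.
\end{thm}

\begin{proof}
We construct quasi-isomorphisms $\Phi\hookleftarrow E\to H^*(\Phi)$.

\smallskip\noindent
{\bf (1)} \emph{The subalgebra $E$.}
For irreducible $T$, put $E(T)=H(T)\subseteq C(T)$ if $T$ is geometric, and
$E(T)=\Phi(T)$ otherwise. In general put $E(T)=E(T_1)\cdots E(T_k)$, where the
$T_i$ are the irreducible factors of $T$, and $E(\hat0)=\Q$. Then
$E=\bigoplus E(T)$ is a subcomplex, and its inclusion in $\Phi$ is a
quasi-isomorphism. For every geometric $T$, we have $E(T)=H(T)$.

We must show that $E(A)E(B)\subseteq E(T)$ for $T=A\tv B$. By
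Section~\ref{factors} and graded commutativity, we may assume that $T$ is
irreducible. If $T$ is not geometric, there is nothing to prove. If it is, then $A$
and $B$ are geometric and form a tight pair. So a product of cycles in $C(A)$ and
$C(B)$ is a cycle in $C(T)$.

\smallskip\noindent
{\bf (2)} \emph{The map to cohomology.}
For irreducible $T$, define $r\colon E(T)\to H(T)$ as follows.
\begin{itemize}
\item If $T$ is geometric, take the identity.
\item If $T$ is not geometric and satisfies (i), take the projection of
Proposition~\ref{proj} on $C(T)$, and zero on shorter flags.
\item Otherwise take a degree-preserving linear map that sends each cocycle to its
class and vanishes on $R(T)$. It exists by (ii).
\end{itemize}
Extend $r$ to reducible $T$ by tensor products. It sends every cocycle to its
class, so it is a quasi-isomorphism of complexes.

Suppose that $[\hat0,A]$ is lower semimodular. Then
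$E(A)\cap C(A)\subseteq C^\circ(A)$. Proposition~\ref{proj}, applied to the
factorization of $A$, shows that $r$ agrees with $r_A$ on this space. On shorter
elements of $E(A)$, the map $r$ vanishes.

\smallskip\noindent
{\bf (3)} \emph{$r$ is multiplicative.}
Let $x\in E(A)$ and $y\in E(B)$ be homogeneous. As in (1), we may assume that
$T=A\tv B$ is irreducible and that $A,B\neq\hat0$. If $A$ and $B$ are both
geometric, then $x$, $y$ and $xy$ are cocycles, so $r(xy)=r(x)r(y)$. Otherwise $T$
is not geometric, and there are two cases.

Suppose that $T$ satisfies (i). If the lengths of $x$ and $y$ add up to less than
$\rk T$, then both $r(xy)$ and $r(x)r(y)$ vanish, since $H(T)$ is concentrated in
length $\rk T$. If they add up to $\rk T$, then by \eqref{super} the pair is tight,
$x\in C(A)$ and $y\in C(B)$. Proposition~\ref{proj} now applies.

Suppose that $T$ does not satisfy (i). Then $xy\in R(T)$, so $r(xy)=0$. The class
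$r(x)r(y)$ is represented by a cocycle in $R(T)$, so it is zero by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\LL$ is lower semimodular, then (i) always holds. If $\LL$ is upper
semimodular, or in case (d), every $R(T)$ is zero.

In cases (b) and (c), $\LL$ is Cohen--Macaulay. If $T$ admits no tight pair
$T=A\tv B$ with $A,B\neq\hat0$, then $R(T)$ lies in lengths less than $\rk T$, and
(ii) holds. It therefore suffices to show that an element $T$ with such a tight
pair is reducible or geometric.

\smallskip\noindent
{\bf (1)} \emph{$\LL$ is Gorenstein$^*$.}
The order complex of $(\hat0,T)$ is a strongly connected pseudomanifold. So a
nonzero cycle in $C(T)$ involves every maximal flag. The product of generators of
$H(A)$ and $H(B)$ is such a cycle, and it involves only elements of
$[\hat0,A]\times[\hat0,B]$. Hence every atom below $T$ lies below $A$ or $B$, and
$T$ is reducible.

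\smallskip\noindent
{\bf (2)} \emph{$\Aa$ is a coordinate arrangement.}
Identify each element with the set of coordinates vanishing on it. Joins are then
unions, and $A\cap B=\emptyset$. Since $X=(X\cup A)\cap(X\cup B)$, the map
\[
[\hat0,T]\longrightarrow[A,T]\times[B,T],\qquad X\longmapsto(X\vee A,X\vee B),
\]
is strictly increasing. Both sides have rank $\rk T$, so the map preserves rank. An
atom below neither $A$ nor $B$ would have an image of rank at least two. So $T$ is
reducible.

\smallskip\noindent
{\bf (3)} \emph{$\cd X=c(\rk X)$ for some function $c$.}
Shuffles of maximal flags below $A$ and $B$ are maximal. Hence
$c(i+j)=c(i)+c(j)$ for $i\leq\rk A$ and $j\leq\rk B$, and so $c(i)=i\,c(1)$ for all
$i\leq\rk T$. Codimension is submodular on $\LL$. The rank is therefore submodular
on $[\hat0,T]$, and $T$ is geometric.
\end{proof}

\section{A non-formal arrangement with supersolvable lattice}\label{example}

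\begin{proof}[Proof of Theorem~\ref{counter}]
Use coordinates $w,x,y\in\C^2$ on $\C^6$, and take the subspaces
\begin{gather*}
o=\{w=0\},\qquad a_1=\{x=0\},\qquad a_2=\{x=w\},\\
b_1=\{y=0\},\qquad b_2=\{y=w\},\\
z_1=\{x_1=y_2=0\},\qquad z_2=\{x_1=w_1,\ y_2=w_2\}.
\end{gather*}

\smallskip\noindent
{\bf (1)} \emph{The lattice.}
We denote an element of $\LL$ by the list of atoms below it, in angle brackets.
Each atom has one equation in $w_1,x_1,y_1$ and one in $w_2,x_2,y_2$. For the first
equations, the proper nonempty linearly closed sets of atoms are
\[
\{o\},\quad \{a_i,z_i\},\quad \{b_j\},\quad \{o,a_1,a_2,z_1,z_2\},\quad
\{o,b_1,b_2\},\quad \{a_i,z_i,b_j\}.
\]
For the second equations, interchange $a$ and $b$. The elements of $\LL$ are the
intersections of a closed set of the first kind with one of the second. Thus $\LL$
is graded of rank four, with the following elements of ranks two and three, where
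$i,j\in\{1,2\}$:
\begin{align*}
\text{rank }2:\quad&\langle oa_1a_2\rangle,\ \langle ob_1b_2\rangle,\
\langle oz_1z_2\rangle,\ \langle a_iz_j\rangle,\ \langle b_iz_j\rangle,\
\langle a_1b_2\rangle,\ \langle a_2b_1\rangle;\\
\text{rank }3:\quad&\langle oa_1a_2z_1z_2\rangle,\ \langle ob_1b_2z_1z_2\rangle,\
\langle a_ib_jz_k\rangle\ \text{ with }k\in\{i,j\}.
\end{align*}
The two elements $Y_i=\langle a_ib_iz_i\rangle$ have codimension four. The other
coatoms have codimension five, and $\hat1$ has codimension six.

\smallskip\noindent
{\bf (2)} \emph{Supersolvability.}
A graded lattice is supersolvable if it has a maximal chain of elements $m$ such
that $\rk(m\vee X)+\rk(m\wedge X)=\rk m+\rk X$ for all $X$
\cite[Thm.~1.4]{FW}. Take
\[
m_1=z_1,\qquad m_2=\langle oz_1z_2\rangle,\qquad
m_3=\langle oa_1a_2z_1z_2\rangle.
\]
The identity follows from these facts, which can be read off the list.
\begin{itemize}
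\item If $X\not\geq m_1$, then $X\vee m_1$ covers $X$.
\item If $X\not\leq m_3$, then $X$ covers $X\wedge m_3$.
\item Every atom not below $m_2$ joins $m_2$ to a coatom, and every coatom lies
above an atom of $m_2$. The elements $\langle a_1b_2\rangle$ and
$\langle a_2b_1\rangle$ are complements of $m_2$. Every remaining element of rank
two other than $m_2$ meets $m_2$ in an atom and joins it to a coatom.
\end{itemize}
Hence $\LL$ is supersolvable, and in particular Cohen--Macaulay.

\smallskip\noindent
{\bf (3)} \emph{Vanishing of $H^5$.}
The group $H(X)$ lies in degree $2\cd X-\rk X$. This degree is $5$ only for
$X=Y_1,Y_2$. The open interval $(\hat0,Y_i)$ is the path
\[
a_i<\langle a_iz_i\rangle>z_i<\langle b_iz_i\rangle>b_i ,
\]
which is contractible. So $H^5(\Phi)=0$.

\smallskip\noindent
{\bf (4)} \emph{The Massey product.}
Regard each atom as a cocycle of degree three in $\Phi$. Transversal atoms multiply
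by $st=[s,s\vee t]-[t,s\vee t]$. In particular,
\[
a_1a_2-a_1o-oa_2=0,\qquad b_2b_1-b_2o-ob_1=0 .
\]
Put $u=a_1+b_2-o$ and $v=a_2+b_1-o$. Then
\[
uv=a_1b_1-a_2b_2,\qquad v^2=0 .
\]
We have $a_ib_i=df_i$, where
\[
f_i=[a_i,\langle a_iz_i\rangle,Y_i]-[z_i,\langle a_iz_i\rangle,Y_i]
+[z_i,\langle b_iz_i\rangle,Y_i]-[b_i,\langle b_iz_i\rangle,Y_i].
\]
So the triple Massey product of $[u],[v],[v]$ is defined, and by (3) it has no
indeterminacy. Up to sign it is represented by
\[
(f_1-f_2)\,v=f_1a_2-f_1o-f_2b_1+f_2o\ \in\ C(\hat1).
\]

Consider the flag $[b_1,\langle b_1z_1\rangle,\langle a_2b_1z_1\rangle,\hat1]$. It
occurs in $f_1a_2$ with coefficient $\pm1$. It does not occur in $f_1o$ or $f_2o$,
because $\langle a_2b_1z_1\rangle$ is neither above $o$ nor below $Y_1$ or $Y_2$. It
does not occur in $f_2b_1$, because $\langle b_1z_1\rangle$ is not of the form $X$
or $X\vee b_1$ with $X\leq Y_2$.

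The representative is therefore nonzero. It consists of flags of maximal length, so
it is not a coboundary. Hence the Massey product is a nonzero class in
$H^8(\MM(\Aa))$, and $\MM(\Aa)$ is not formal.
\end{proof}

\section{An outlook}

Theorems~\ref{main} and \ref{counter} decide the question for several standard
classes of lattices. Upper semimodularity, lower semimodularity and the
Gorenstein$^*$ property each force formality. Supersolvability, shellability and
the Cohen--Macaulay property do not.

We have not characterized the lattices that force formality, and we make no claim
that the conditions of Theorem~\ref{crit} are necessary. The example suggests what
a characterization must take into account. It combines Orlik--Solomon relations, on
$\langle oa_1a_2\rangle$ and $\langle ob_1b_2\rangle$, with the transversal pairs
$a_i,b_i$, which are not tight. For Cohen--Macaulay lattices, non-tight pairs are
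necessary for non-formality, since otherwise the top cycles form a subalgebra. They
are not sufficient, as Theorem~\ref{main} shows. It would be interesting to know
which combinations of the two phenomena produce Massey products.

\end{document}
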